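\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\si{\sigma}
\def\vp{\varphi}
\def\wh{\widehat}
\def\sm{\smallsetminus}
\def\ca{\mathcal A}
\def\cb{\mathcal B}
\def\cd{\mathcal D}
\def\cp{\mathcal P}
\DeclareMathOperator{\crank}{crank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\ospt}{ospt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[thm]{Remark}

\begin{document}

\title[A bijection between the rank and the crank]
{A bijection between the rank and the crank of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit bijection on partitions of $n$ which takes a
partition with crank $m$ to one whose rank is either $m$ or one step
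closer to zero. This solves a problem of Chen, Ji and Zang. The
construction rests on a new crank, which differs from Dyson's rank by at
most one and changes sign under conjugation.
\end{abstract}

\maketitle

\section*{Introduction}

The rank and the crank of a partition were invented for the same purpose,
forty-four years apart. Dyson~\cite{D1} proposed the rank as an
explanation of Ramanujan's congruences modulo~$5$ and~$7$, and Atkin and
Swinnerton-Dyer~\cite{AS} proved him right. Since the rank fails
modulo~$11$, he predicted a second statistic of a similar kind, and named
it in advance. The crank which Andrews and Garvan eventually
found~\cite{AG} looks nothing like the rank. It is governed by the number
of ones, it does not respect conjugation, and on a given partition the two
statistics can be far apart.

Their distributions, however, are very close. Bringmann and
Mahlburg~\cite{BM} observed for $n\le 100$ that the partitions of~$n$ can
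be re-ordered so that the absolute crank exceeds the absolute rank by
either $0$ or~$1$. Chen, Ji and Zang~\cite{CJZ1,CJZ2} proved this for
all~$n$. Their re-ordering $\tau_n$ is obtained by listing all partitions
of~$n$ twice, once by crank and once by rank, and they raised the problem
of finding ``a definition of $\tau_n$ directly on a partition $\la$
of~$n$''~\cite{CJZ2}.

We give such a definition. Our map consists of a bounded number of
operations on the Young diagram, and uses neither enumeration nor the
involution principle. The main step may be of independent interest. If
$\la$ has rank~$r$, count the rows of $\la$ which end on the diagonals
$r-1$ and~$r$, and subtract their number from~$r+1$. After an adjustment
for the single row and the single column, the resulting statistic has
exactly the distribution of the crank. Thus Dyson's rank, corrected by at
most one, accounts for all three of Ramanujan's congruences.

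The tools come from Dyson's papers~\cite{D2,D3}, from the Durfee rectangle
symbols of~\cite{CJZ1,CJZ2}, and from the bracketing rule of Greene and
Kleitman~\cite{GK}. Section~\ref{sec:final} says what is borrowed from
each.

The argument has two parts. In the \emph{enumerative part} we define the
corrected rank, and derive the main theorem and its consequences from the
existence of two maps. In the \emph{bijective part} we construct these
maps. The proofs of the theorems use no earlier results on ranks or cranks.

\section{The enumerative part}\label{sec:enum}

Throughout the paper $n\ge 2$, and $\cp_n$ is the set of partitions
of~$n$. We write $\ell(\la)$ for the number of parts of~$\la$, and $\la'$
for its conjugate. The \emph{rank} of $\la$ is $r(\la)=\la_1-\ell(\la)$.
If $\la$ has $\omega$ parts equal to~$1$, its \emph{crank} is
$$
\crank(\la)\,=\,
\begin{cases}
\la_1 & \text{if } \omega=0,\\
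\#\{j:\la_j>\omega\}-\omega & \text{if } \omega>0.
\end{cases}
$$

\begin{thm}\label{thm:main}
The map $\tau:\cp_n\to\cp_n$ defined below is a bijection, and
\begin{equation}\tag{$\bigstar$}
\crank(\la)-r(\tau(\la))\,\in\,\{0,\ \sgn\crank(\la)\}
\qquad\text{for all }\la\in\cp_n .
\end{equation}
Both $\tau$ and $\tau^{-1}$ can be computed in $O(n)$ arithmetic
operations.
\end{thm}

By $(\bigstar)$, the inequality $\crank(\la)<\crank(\mu)$ implies
$r(\tau(\la))\le r(\tau(\mu))$. So $\tau$ carries a list of $\cp_n$ sorted
by crank, with ties suitably broken, to a list sorted by rank. In other
words, it is a re-ordering in the sense of~\cite{CJZ2}.

For a partition $\la$ of rank $r$, let
$$
\kappa(\la)\,=\,\#\bigl\{\,j\le \ell(\la)\,:\ \la_j-j\in\{r-1,\,r\}\,\bigr\}.
$$
The numbers $\la_j-j$ are distinct, so $\kappa(\la)\in\{0,1,2\}$. Define
the \emph{corrected rank} by
$$
c(\la)\,=\,r(\la)+1-\kappa(\la)\qquad\text{for }\la\ne(n),\,(1^n),
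$$
and put $c((n))=n$ and $c((1^n))=-n$. Here are its values for $n=6$:
$$
\begin{array}{c|ccccccccccc}
\la & 6 & 51 & 42 & 41^2 & 3^2 & 321 & 2^3 & 31^3 & 2^21^2 & 21^4 & 1^6\\
\hline
r & 5&3&2&1&1&0&-1&-1&-2&-3&-5\\
c & 6&4&3&2&1&0&-1&-2&-3&-4&-6
\end{array}
$$
In general,
\begin{equation}\tag{$\ast$}
|c(\la)-r(\la)|\le 1,\qquad r(\la')=-r(\la),\qquad c(\la')=-c(\la).
\end{equation}
The first two relations are immediate, and the third is checked in
Section~\ref{sec:def}. Let
\begin{align*}
\ca_{n,r}&=\{\la\in\cp_n:\ r(\la)=r,\ c(\la)=r+1\},\\
\cb_{n,r}&=\{\la\in\cp_n:\ r(\la)=r,\ c(\la)=r-1\}.
\end{align*}
By $(\ast)$, conjugation exchanges $\ca_{n,r}$ and $\cb_{n,-r}$.
Everything in this section follows from the next two statements, whose
proofs are given in Section~\ref{sec:bij}.

\begin{thm}[first map]\label{thm:phi}
There is an explicit bijection $\vp:\cp_n\to\cp_n$ such that
$c(\vp(\la))=\crank(\la)$ for all $\la\in\cp_n$.
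\end{thm}

\begin{thm}[second map]\label{thm:theta}
For every $r\ge1$ there is an explicit injection
$\theta:\cb_{n,r}\to\ca_{n,r-1}$.
\end{thm}

The map $\vp$ already matches the crank with the rank up to an error of at
most one. The error has the wrong sign exactly when $\vp(\la)$ lies in
$\cb_{n,r}$ or $\ca_{n,-r}$ with $r\ge1$, and $\theta$ serves to repair
this. Let $\chi:\cp_n\to\cp_n$ make the exchanges
$$
\mu\,\longleftrightarrow\,\theta(\mu),\qquad
\mu'\,\longleftrightarrow\,\theta(\mu)'
\qquad\text{for all }\mu\in\cb_{n,r},\ r\ge1,
$$
and fix all other partitions. On $\mu$, $\theta(\mu)$, $\mu'$ and
$\theta(\mu)'$, the rank and the corrected rank are
$$
(r,\,r-1),\qquad (r-1,\,r),\qquad (-r,\,1-r),\qquad (1-r,\,-r),
$$
respectively. As $r$ runs over the positive integers, these pairs are all
distinct. Since $\theta$ is injective, $\chi$ is a well defined involution.
Set
$$
\tau\,=\,\chi\circ\vp .
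$$

To prove $(\bigstar)$, let $\pi=\vp(\la)$, so that $\crank(\la)=c(\pi)$. If
$\chi$ moves $\pi$, then the list above gives $r(\chi(\pi))=c(\pi)$. If
$\chi$ fixes $\pi$, then $\pi$ lies in no $\cb_{n,r}$ or $\ca_{n,-r}$ with
$r\ge1$, and therefore
$$
c(\pi)=r(\pi),\quad\text{or}\quad c(\pi)=r(\pi)+1>0,
\quad\text{or}\quad c(\pi)=r(\pi)-1<0 .
$$
In every case $(\bigstar)$ holds. The operation count is given in
Remark~\ref{rem:cost}, and with it Theorem~\ref{thm:main} is proved.

\smallskip

We record two consequences. Andrews and Garvan~\cite{AG} proved that the
crank modulo $5$, $7$ and $11$ is equidistributed on the partitions of
$5k+4$, $7k+5$ and $11k+6$, respectively. Theorem~\ref{thm:phi} transfers
this to the corrected rank.

\begin{cor}\label{cor:cong}
The corrected rank modulo $5$, $7$ and $11$ divides the partitions of
$5k+4$, $7k+5$ and $11k+6$, respectively, into classes of equal size.
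\end{cor}

Next, let $\cd_n$ be the set of partitions in
$\bigcup_{r\ge0}\ca_{n,r}$ which are not in the image of~$\theta$. We have
just seen that the difference in $(\bigstar)$ equals $1$ when
$\tau(\la)\in\cd_n$, equals $-1$ when $\tau(\la)'\in\cd_n$, and vanishes
otherwise. Summing over $\la$ gives the following.

\begin{cor}\label{cor:mom}
Let $f$ be any function on the integers, and let
$g(r)=f(r+1)-f(r)+f(-r-1)-f(-r)$. Then
$$
\sum_{\la\in\cp_n} f(\crank(\la))\,-\,\sum_{\la\in\cp_n} f(r(\la))
\ =\ \sum_{\pi\in\cd_n} g(r(\pi)).
$$
\end{cor}

For $f(x)=\max(x,0)$ the left side is the function $\ospt(n)$
of~\cite{ACK}, by definition. For $f(x)=x^2/2$ it is the total number
$\spt(n)$ of smallest parts in the partitions of~$n$, by the second moment
formulas of Andrews~\cite{A} and Dyson~\cite{D3}. Hence
$$
\ospt(n)=|\cd_n|,\qquad \spt(n)=\sum_{\pi\in\cd_n}\bigl(2r(\pi)+1\bigr).
$$
For instance, $\cd_6=\{6,\,51,\,42,\,41^2\}$ and $\spt(6)=11+7+5+3=26$.

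\section{The bijective part}\label{sec:bij}

\subsection{Definitions}\label{sec:def}
We treat partitions as multisets, so that $\cup$ and $\sm$ add and remove
parts with multiplicity. The size of $\al$ is $|\al|$, and $1^h$ stands for
$h$ ones. We need two encodings of a partition, and one operation on pairs
of partitions.

\smallskip
\noindent\emph{Rank symbols.}
Draw the Young diagram of $\la$ with the longest row on top. Its boundary,
extended along the two axes, is a lattice path going from southwest to
northeast by vertical steps~$V$ and horizontal steps~$H$. Denote by $(i,j)$
the lattice point with $i$ rows above it and $j$ columns to its left, and
give the number $j-i$ to the step which starts there. Consecutive steps get
consecutive numbers, and the vertical step at the end of row $j$ has
number $\la_j-j$.

Let $r=r(\la)$. The word formed by steps $r-1$ and $r$ is the \emph{type}
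of~$\la$. The vertical steps along the axis have numbers at most
$-\ell(\la)-1<r-1$, so $\kappa(\la)$ is the number of letters $V$ in the
type. Conjugation takes step $t$ to step $-t-1$ and exchanges $V$
with~$H$. Therefore $\kappa(\la')=2-\kappa(\la)$, which gives the last
relation in~$(\ast)$.

Assume that $\la\ne(n),(1^n)$, and write $\kappa=\kappa(\la)$. Define $a$
and $b$ by requiring that steps $r-1$ and $r$ lead from $(a+\kappa,\,b)$ to
$(a,\,b+2-\kappa)$. The part of the diagram in the first $a+\kappa$ rows
and the first $b+2-\kappa$ columns is the \emph{base} of~$\la$. Let $\al$
consist of the columns to the right of the base, and $\be$ of the rows
below it. We call $(a,b;\al,\be)$, together with the type, the \emph{rank
symbol} of~$\la$.

\begin{lemma}\label{lem:symbol}
Partitions with at least two rows and two columns correspond bijectively to
symbols $(a,b;\al,\be)$ of the four types below, where $a,b\ge1$, the parts
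of $\al$ are at most~$a$, and the parts of $\be$ are at most~$b$:
$$
\begin{array}{c|c|c|c|c}
\text{\rm type} & \text{\rm base (rows $\times$ columns)}
 & \ell(\al)-\ell(\be) & r & c\\ \hline
HH & a\times(b+2) & -1 & b-a+1 & b-a+2\\
VH & (a+1)\times(b+1)\ \text{\rm minus corner} & 0 & b-a & b-a\\
HV & (a+1)\times(b+1) & 0 & b-a & b-a\\
VV & (a+2)\times b & 1 & b-a-1 & b-a-2
\end{array}
$$
\end{lemma}

\begin{proof}
The step at the end of the first row has number $\la_1-1\ge r+1$. Hence
$a\ge1$, and $b\ge1$ by conjugation. The shape of the base and the bounds
on the parts of $\al$ and $\be$ are read off the path. We have
$$
\la_1=b+2-\kappa+\ell(\al),\qquad \ell(\la)=a+\kappa+\ell(\be).
$$
The step starting at $(a+\kappa,\,b)$ has number $b-a-\kappa$. This equals
$r-1$ if and only if $\ell(\al)-\ell(\be)=\kappa-1$, and the table follows.

Conversely, any symbol in the table can be glued into a diagram, and by the
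same computation its two distinguished steps have numbers $r-1$ and~$r$.
The diagram has $a+1+\ell(\al)\ge2$ rows and $b+1+\ell(\be)\ge2$ columns.
\end{proof}

\noindent\emph{Crank symbols.}
Let $d$ be the number of ones in $\la$. If $d=0$, put
$$
e=\la_1,\qquad \rho=\varnothing,\qquad \si=(\la_2,\la_3,\ldots),\qquad N=0 .
$$
If $d\ge1$, let $e$ be the number of parts greater than~$d$, and let $\rho$
consist of the parts in the interval $[2,d]$. Write the conjugate of
$(\la_1-d-1,\ldots,\la_e-d-1)$ as $\si\cup1^N$, where $\si$ has no ones. In
both cases we call $[d,e;\rho,\si;N]$ the \emph{crank symbol} of~$\la$, and
\begin{equation}\tag{$\diamond$}
\crank(\la)=e-d,\qquad n=de+d+e+|\rho|+|\si|+N .
\end{equation}
Here $d,e,N\ge0$, the parts of $\rho$ lie in $[2,d]$, the parts of $\si$
lie in $[2,e]$, and $N=0$ whenever $de=0$. Reversing the construction shows
that each symbol with these properties and with size $n\ge2$ comes from
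exactly one partition. (If $d=0$, then $n\ge2$ forces $e\ge2$.)

\smallskip
\noindent\emph{The transfer.}
Let $\al,\be$ be partitions with $\ell(\al)>\ell(\be)$. List all their
parts in weakly increasing order, putting the parts of $\be$ first among
equal parts. Starting at height~$0$, step up for each part of~$\al$ and
down for each part of~$\be$. The walk ends at a positive height, so its
last visit to its minimum is followed by an up step. Move the corresponding
part from $\al$ to~$\be$, and denote the resulting pair by $T(\al,\be)$.

\begin{lemma}\label{lem:T}
The transfer $T$ is injective.
\end{lemma}

\begin{proof}
The chosen step either comes first or follows a down step. Hence the moved
part is the first one of its size in~$\al$, and the walk of $T(\al,\be)$ is
obtained by changing this one step from up to down. Let $M$ be the old
minimum. The new walk has height at least $M$ before the changed step,
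$M-1$ right after it, and at least $M-1$ from then on. So the changed step
is recovered as the one by which the new walk first reaches its minimum.
\end{proof}

\subsection{Construction of the first map}\label{sec:first}
Let $\la$ have crank symbol $[d,e;\rho,\si;N]$, and put $s=\ell(\rho)$ and
$t=\ell(\si)$. In the first three cases below we specify $\vp(\la)$ by its
rank symbol.

\begin{enumerate}
\item If $t>s+N$, take type $HH$ and $(a,b)=(d+1,\,e-1)$. Obtain $\be$ by
subtracting $1$ from every part of~$\si$. Obtain $\al$ by padding
$\rho\cup1^N$ with zeros to length $t-1$ and adding $1$ to every entry.

\item If $s>t+N$, take type $VV$ and $(a,b)=(d-1,\,e+1)$. Obtain $\al$ by
subtracting $1$ from every part of~$\rho$. Obtain $\be$ by padding
$\si\cup1^N$ with zeros to length $s-1$ and adding $1$ to every entry.

\item If $|s-t|\le N$ and $de>0$, write $N-|s-t|=2h+\varepsilon$ with
$\varepsilon\in\{0,1\}$. Take $(a,b)=(d,e)$, and obtain $\al$ and $\be$ by
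padding $\rho$ and $\si$ with ones to the common length $\max(s,t)+h$. The
type is $VH$ if $\varepsilon=0$, and $HV$ if $\varepsilon=1$.

\item If $|s-t|\le N$ and $de=0$, let $\vp(\la)=\la$.
\end{enumerate}

For example, $\la=(9,8,8,3,2,1,1,1)$ has crank $0$ and crank symbol
$[3,3;(3,2),(3,3,3,3);1]$. The first case applies and gives
$(4,2;(4,3,2),(2,2,2,2))$ of type~$HH$. Thus
$\vp(\la)=(7,7,6,5,2,2,2,2)$, which has $r=-1$ and $c=0$.

\begin{Remark}
The idea is to spend the $N$ spare cells on making $\rho$ and $\si$ equally
long. When this succeeds, the rank of the new diagram is decided by its
base alone and equals $e-d$. When it fails, the longer partition still has
no ones. Its first column can then be removed without changing its length,
and is long enough to be attached to the other partition.
\end{Remark}

\begin{lemma}
The map $\vp$ is a bijection on $\cp_n$, and $c(\vp(\la))=\crank(\la)$.
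\end{lemma}

\begin{proof}
We verify three things: \textbf{(1)} $\vp(\la)$ is defined and has the
stated corrected rank, \textbf{(2)} it has size~$n$, and \textbf{(3)} each
case can be reversed.

\smallskip\noindent\textbf{(1)} \
In the first case $t\ge1$, so $e\ge2$ and $a,b\ge1$. The partition $\be$
has exactly $t$ parts, all at most $e-1$, and $\al$ has exactly $t-1$
parts, all at most $d+1$. This is a valid symbol of type~$HH$, and
$c=b-a+2=e-d$. The second case is symmetric. In the third case $d,e\ge1$,
so ones are permitted in both $\al$ and~$\be$, and $c=b-a=e-d$.

In the fourth case $N=0$, and one of $\rho,\si$ is empty, so both are.
Hence this case consists of $(n)$ and $(1^n)$, whose cranks are $n$
and~$-n$.

\smallskip\noindent\textbf{(2)} \
In the first case the base has $(d+1)(e+1)$ cells, while
$|\al|=|\rho|+N+t-1$ and $|\be|=|\si|-t$. These add up to $n$
by~$(\diamond)$, and the second case is the same. In the third case the
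base has $de+d+e+\varepsilon$ cells, and the padding uses
$|s-t|+2h=N-\varepsilon$ ones.

\smallskip\noindent\textbf{(3)} \
Given a symbol of type $HH$, put $d=a-1$ and $e=b+1$. Add $1$ to the parts
of $\be$ to get~$\si$. Subtract $1$ from the parts of $\al$ and discard the
zeros to get $\rho\cup1^N$. Then $s+N\le\ell(\al)=t-1$, and $N=0$ if $d=0$.
This is a crank symbol which falls in the first case, and it is the only
preimage. Type $VV$ is symmetric.

Given a symbol of type $VH$ or $HV$, put $(d,e)=(a,b)$ and delete all ones
from $\al$ and $\be$ to get $\rho$ and~$\si$. Let $N$ be the number of
deleted ones, plus~$1$ for type~$HV$. Since $\ell(\al)=\ell(\be)$, we have
$|s-t|\le N$, and again this is the only preimage. By
Lemma~\ref{lem:symbol}, every partition of $n$ is now accounted for.
\end{proof}

This proves Theorem~\ref{thm:phi}.

\subsection{Construction of the second map}\label{sec:second}
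Fix $n$, and let $\mathcal V_r\subseteq\cb_{n,r}$ be the set of partitions
of rank $r$ with a rank symbol of type~$VV$. By Lemma~\ref{lem:symbol}, it
consists of the quadruples $(a,b;\al,\be)$ with $a,b\ge1$ and
\begin{equation}\tag{$\circledast$}
\begin{gathered}
b=a+r+1,\qquad \al_1\le a,\qquad \be_1\le b,\\
\ell(\al)=\ell(\be)+1,\qquad (a+2)b+|\al|+|\be|=n .
\end{gathered}
\end{equation}
Only $(1^n)$ can lie in $\cb_{n,r}\sm\mathcal V_r$, so the two sets
coincide for $r\ge1$. We define three maps:
\begin{align*}
\psi_1&:\mathcal V_r\to\mathcal V_{r-1} &&\text{for } r\ge1,\\
\psi_2&:\mathcal V_r\to\mathcal V_{r-2} &&\text{for } r\ge1,\\
\psi_3&:\mathcal V_r\to\mathcal V_{-r-2} &&\text{for } r\ge-1 .
\end{align*}
In each of them the image of $(a,b;\al,\be)$ is written
$(\wh a,\wh b;\wh\al,\wh\be)$, and $k$ is the multiplicity of the part $b$
in~$\be$.

\smallskip
\noindent\emph{The map $\psi_1$} is given by seven rules, exactly one of
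which applies:
{\small
$$
\begin{array}{c|l|c|l|l}
 & \text{condition} & (\wh a,\wh b) & \wh\al & \wh\be\\ \hline
1 & k=0,\ a=1 & (a,b-1) & \al\cup\{1\} & \be\cup\{2\}\\
2 & k=0,\ a\ge2 & (a,b-1) & \al^*\cup\{a,2\} & \be^*\\
3 & k\ge1,\ a=1 & (a+1,b) & (\al\sm\{1,1\})\cup\{2\} & \be\sm\{b\}\\
4 & k\ge1,\ 2\in\al & (a+1,b) & (\al\sm\{2\})\cup\{1\}
   & (\be\sm\{b\})\cup\{1\}\\
5 & k=1,\ 2\notin\al,\ a=2 & (a,b-1) & \al\cup\{1,1\}
   & (\be\sm\{b\})\cup\{b-1,2,1\}\\
6 & k=1,\ 2\notin\al,\ a\ge3 & (a,b-1) & \al\cup\{a,a\}
   & (\be\sm\{b\})\cup\{r+1,1,1\}\\
7 & k\ge2,\ 2\notin\al,\ a\ge2 & (a+1,b) & \al^*\cup\{a+1\}
   & \be^*\cup\{r\}
\end{array}
$$}%
Here $(\al^*,\be^*)=T(\al,\be)$ in rule~2, and
$(\al^*,\be^*)=T(\al,\be\sm\{b,b\})$ in rule~7.

\smallskip
\noindent\emph{The map $\psi_2$} is given by
$$
(\al^*,\be^*)=T(\al,\be\sm\delta),\qquad
\wh\al=\al^*\cup\ga\cup1^h,\qquad \wh\be=\be^*\cup1^h,
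$$
with the following data:
$$
\begin{array}{l|c|c|c|c}
\text{condition} & (\wh a,\wh b) & \delta & \ga & h\\ \hline
k\ge2 & (a+2,\,b) & \{b,b\} & \varnothing & 0\\
k=1 & (a+1,\,b-1) & \{b\} & \{a+1\} & 1\\
k=0,\ b-1\in\be & (a+1,\,b-1) & \{b-1\} & \{a\} & 1\\
k=0,\ b-1\notin\be & (a,\,b-2) & \varnothing & \{a,a\} & 2
\end{array}
$$

\smallskip
\noindent\emph{The map $\psi_3$} is given by $(\al^*,\be^*)=T(\al,\be)$ and
$$
(\wh a,\wh b;\wh\al,\wh\be)\,=\,
\bigl(b,\,a;\ \be^*\cup1^{r+1},\ \al^*\cup1^{r+1}\bigr).
$$

\smallskip
Finally, for $\mu\in\cb_{n,r}$ we put
$$
\theta(\mu)=\psi_1(\mu)'\quad\text{if } r=1,\qquad\qquad
\theta(\mu)=\bigl(\psi_3\psi_2\psi_1(\mu)\bigr)'\quad\text{if } r\ge2 .
$$
For $r\ge2$ the successive ranks are $r$, $r-1$, $r-3$ and $1-r$, so each
map is used within its range. In both cases the partition being conjugated
lies in $\cb_{n,1-r}$, and hence $\theta(\mu)\in\ca_{n,r-1}$.

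Let us finish the example from Section~\ref{sec:first}. The conjugate of
$\vp(\la)$ lies in $\cb_{33,1}$ and has symbol $(2,4;(2,2,2,2),(4,3,2))$.
Rule~4 turns it into $(3,4;(2,2,2,1),(3,2,1))$. Therefore
$$
\tau(9,8,8,3,2,1,1,1)\,=\,(8,7,4,4,4,3,2,1),
$$
and a partition with crank $0$ has been sent to a partition with rank~$0$.

\begin{Remark}
Changing the rank by an even number leaves an even number of spare cells,
and these can be shared equally between $\al$ and~$\be$. This is why
$\psi_2$ and $\psi_3$ are simple. An odd change uses a part equal to~$2$,
which rule~2 inserts and rule~4 removes. The other five rules deal with
symbols for which this is not possible.
\end{Remark}

\begin{lemma}\label{lem:psi}
The maps $\psi_1$, $\psi_2$ and $\psi_3$ are well defined and injective.
\end{lemma}

\begin{proof}
We show that \textbf{(1)} $\psi_1$ is well defined, \textbf{(2)} $\psi_1$
is injective, \textbf{(3)} $\psi_2$ is well defined, \textbf{(4)} $\psi_2$
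is injective, and \textbf{(5)} $\psi_3$ has both properties.

\smallskip\noindent\textbf{(1)} \
In rule~3 the partition $\al$ consists of $\ell(\be)+1\ge2$ ones, so two of
them can be removed. In rules 2 and~7 the transfer is applied to pairs
whose lengths differ by $1$ and by~$3$. Thus all the operations make sense,
and it remains to check $(\circledast)$ with $r-1$ in place of~$r$. Clearly
$\wh b=\wh a+r$.

The parts of $\wh\al$ are at most $\wh a$ by inspection. In rules 1, 2, 5
and~6 no part $b$ survives in~$\wh\be$, and in every rule the new parts of
$\wh\be$ are at most $a+r=b-1$. So the parts of $\wh\be$ are at
most~$\wh b$. The lengths of $\al$ and $\be$ change by the same amount,
namely by $1,1,-1,0,2,2,0$ in rules $1,\ldots,7$.

In rules 1, 2, 5 and~6 the base loses $a+2$ cells, and $|\al|+|\be|$ grows
by
$$
3,\qquad a+2,\qquad 4,\qquad 2a-b+r+3,
$$
respectively. Each of these equals $a+2$ under the condition of its rule.
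In rules 3, 4 and~7 the base gains $b$ cells, and $|\al|+|\be|$ drops by
$b$, by $b$, and by $2b-a-1-r=b$. Hence the size is preserved.

\smallskip\noindent\textbf{(2)} \
The rule which was used can be recognized from the image.
\begin{itemize}
\item If $\wh a=1$, it was rule~1.
\item If $\wh a=2$, it was rule 5, 3 or~2, according as the number of twos
in $\wh\al$ is zero, one, or at least two.
\item If $\wh a\ge3$ and $\wh a\notin\wh\al$, it was rule~4.
\item If $\wh a\ge3$, $\wh a\in\wh\al$ and $2\in\wh\al$, it was rule~2.
\item If $\wh a\ge3$, $\wh a\in\wh\al$ and $2\notin\wh\al$, it was rule 7
or~6, according as $\wh a$ occurs in $\wh\al$ once or more than once.
\end{itemize}
Here we use that the transfer only deletes a part from~$\al$. Once the rule
is known, so are $a$ and $b$, and hence the parts listed in the table. The
transfer, if there was one, is undone by Lemma~\ref{lem:T}.

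\smallskip\noindent\textbf{(3)} \
In each row, $\wh b=\wh a+r-1$ and $\wh b\ge b-2\ge a$. The parts of
$\be\sm\delta$ are at most~$\wh b$, and the transferred part is at
most~$a$. So the parts of $\wh\be$ are at most~$\wh b$, and those of
$\wh\al$ are at most~$\wh a$. Since $\ell(\ga)+\ell(\delta)=2$ and the
transfer lowers the difference of lengths by~$2$, we have
$\ell(\wh\al)=\ell(\wh\be)+1$. In the four rows, the size of the base
changes by
$$
2b,\qquad b-a-3,\qquad b-a-3,\qquad -2a-4,
$$
and in each row $|\ga|-|\delta|+2h$ is the negative of this number.

\smallskip\noindent\textbf{(4)} \
All parts of $\al^*\cup1^h$ are at most~$a$. Hence in the first row
$\wh\al$ contains neither $\wh a$ nor $\wh a-1$. In the second row it
contains $\wh a$ exactly once. In the third it contains $\wh a-1$ but
not~$\wh a$, and in the fourth it contains $\wh a$ at least twice. So the
image determines the row, and then $a$, $b$, $\ga$, $\delta$ and~$h$. Now
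Lemma~\ref{lem:T} recovers $\al$ and~$\be$.

\smallskip\noindent\textbf{(5)} \
Since $r\ge-1$ we have $a\le b$. Thus the parts of $\be^*$ are at most~$b$,
those of $\al^*$ are at most~$a$, and $\ell(\be^*)=\ell(\al^*)+1$. The base
loses $(a+2)b-(b+2)a=2(r+1)$ cells, which is the number of added ones. The
new rank is $a-b-1=-r-2$. Injectivity follows from Lemma~\ref{lem:T}.
\end{proof}

This proves Theorem~\ref{thm:theta}.

\begin{Remark}\label{rem:cost}
Conjugation, passing to or from a symbol, each rule above, and the transfer
all take $O(n)$ arithmetic operations, as do their inverses. To
apply~$\chi$ we must also decide whether a given partition is in the image
of~$\theta$. The proof of Lemma~\ref{lem:psi} produces at most one
candidate for the preimage, and it suffices to test this candidate. So
$\tau=\chi\circ\vp$ and $\tau^{-1}=\vp^{-1}\circ\chi$ take $O(n)$
operations.
\end{Remark}

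\section{Final remarks}\label{sec:final}

\subsection{}
Let $M(\ge m,n)$ and $N(\ge m,n)$ count the partitions of $n$ with crank,
respectively rank, at least~$m$. Theorem~\ref{thm:main} implies
$$
M(\ge m+1,\,n)\ \le\ N(\ge m,\,n)\ \le\ M(\ge m,\,n)\qquad\text{for } m\ge1 .
$$
These are the inequalities observed in~\cite{BM}, and they are not new.
Andrews, Dyson and Rhoades~\cite{ADR} showed that the right one is
equivalent to the unimodality of the spt-crank, and proved it for fixed $m$
and large~$n$. Mao~\cite{M} proved the left one in the same range. For all
$m$ and $n$, they are the main results of \cite{CJZ1} and~\cite{CJZ2}. The
injections given there treat each threshold $m$ separately, and the
re-ordering is then deduced by counting. The new results of this paper are
the corrected rank and the single map $\tau$, which serves all thresholds
at once.

\subsection{}
Removing a column and attaching it as a row, as in the first two cases
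of~$\vp$, is Dyson's adjoint~\cite{D2}. He studied the crank by related
maps in~\cite{D3}, and this approach was developed by Berkovich and
Garvan~\cite{BG}. The same move appears on $m$-Durfee rectangle symbols in
the injections $\theta_2$ and $\theta_3$ of~\cite{CJZ2}. Our rank symbols
are a variant of those symbols, in which the shape of the rectangle is
chosen by the rank of the partition itself. The crank symbol merely unpacks
the definition in~\cite{AG}, and the transfer is the bracketing rule
of~\cite{GK} applied to a pair of multisets.

\subsection{}
Corollary~\ref{cor:cong} relies on the theorem of Andrews and Garvan, and
we do not construct bijections between the residue classes. The advantage
of the corrected rank is that its symmetry is ordinary conjugation. For the
original crank, Berkovich and Garvan~\cite{BG} had to introduce a
pseudo-conjugation to play this role.

\subsection{}
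Garvan~\cite{G2} proved that the even moments of the crank exceed those of
the rank, and the positive odd moments were compared in~\cite{ACK}.
Corollary~\ref{cor:mom} writes all of these differences as sums of positive
terms over one set~$\cd_n$. An interpretation of $\ospt(n)$ in terms of the
sorted lists was given in~\cite{CJZ2}. In ours, whether a partition is
counted can be decided from that partition alone.

\subsection{}
The crank and the rank are the cases $k=1$ and $k=2$ of Garvan's
$k$-rank~\cite{G1}. We do not know whether, for $k\ge2$, a similar local
correction of the $(k+1)$-rank has the distribution of the $k$-rank.

\end{document}
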